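# Extreme points of the bidual ball of a Lipschitz-free space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliaga and Guirao characterised the extreme points of the unit ball of $\mathcal F(M)^{**}$ that lie in $\mathcal F(M)$. We extend their three-point criterion to weak\* limits of molecules, including point derivations and functionals at infinity. The extension holds in any metric space under a local unrectifiability condition. It determines all extreme, denting and strongly exposed points of the bidual ball when $M$ is bi-Lipschitz equivalent to a Hölder space, and this class is optimal in a precise sense. For arbitrary $M$, all extreme points are characterised by a metric zero–one law.

## 1. Introduction

Let $(M,d)$ be a metric space with base point $0$ and at least two points. Let $X=\mathrm{Lip}_0(M)$, with real scalars, and let $K$ be the closed unit ball of $X^*=\mathcal F(M)^{**}$. Write $\widetilde M$ for the set of ordered pairs $P=(x_P,y_P)$ of distinct points. Put $|P|=d(x_P,y_P)$, and let $m_P=(\delta_{x_P}-\delta_{y_P})/|P|$ be the corresponding *molecule*. Denting and strong exposure in $K$ refer to functionals in $X^{**}$.

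### Known results

For complete $M$, the following is known.

* Every preserved extreme point, that is, every element of $\mathcal F(M)\cap\operatorname{ext}K$, is a molecule (Weaver [16]).
* The molecule $m_{(p,q)}$ is extreme in $K$ if and only if $d(p,z)+d(z,q)-d(p,q)$ stays away from $0$ when $z$ stays away from $p$ and $q$ (Aliaga–Guirao [4]).
* Preserved extreme points are denting (García-Lirola–Petitjean–Procházka–Rueda Zoca [8]). Strongly exposed molecules were characterised by García-Lirola–Procházka–Rueda Zoca [9].
* The extreme points of $B_{\mathcal F(M)}$ are the molecules with trivial metric segment (Aliaga–Pernecká [5] and Aliaga–Pernecká–Smith [7], using Smith [14]).

All of these results concern points of $\mathcal F(M)$. By Milman's theorem, every extreme point of $K$ has the form
$$\phi_{\mathcal U}=w^*\text{-}\lim_{P,\,\mathcal U}m_P$$
for an ultrafilter $\mathcal U$ on the set $\widetilde M$. Such limits go back to de Leeuw [12] and Johnson [10]. Aliaga, Pernecká and Smith [6] studied them systematically and computed their norms when the pairs stay bounded and $\lim_{\mathcal U}|P|>0$. I know of no earlier metric criterion for extremality that covers the scales $\lim_{\mathcal U}|P|\in\{0,\infty\}$, even for Hölder spaces. For compact $M$, every extreme point of $K$ outside $\mathcal F(M)$ has scale $0$.

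### New results

Call $P,Q\in\widetilde M$ *comparable* if $\frac12\le |Q|/|P|\le2$. For $A\subset\widetilde M$, let $\Gamma(A)\subset\mathbb R^2$ be the closure of
$$\left\{\left(\frac{d(x_P,z)}{|P|},\frac{d(z,y_Q)}{|P|}\right):\ P,Q\in A\text{ comparable},\ z\in M\right\}.$$
Define
$$\Gamma(\mathcal U)=\bigcap_{A\in\mathcal U}\Gamma(A),\qquad N(\mathcal U)=\min\{a+b:(a,b)\in\Gamma(\mathcal U)\}.$$
The set $\Gamma(\mathcal U)$ contains $(1,0)$ and $(0,1)$, so $N(\mathcal U)\le1$. A compact set that misses $\Gamma(\mathcal U)$ misses $\Gamma(A)$ for some $A\in\mathcal U$. This fact, the choice $z=x_P$ and the triangle inequality give
$$N(\mathcal U)=\sup_{A\in\mathcal U}\ \inf\left\{d(x_P,y_Q)/|P|:\ P,Q\in A\text{ comparable}\right\}.\tag{1}$$

**Definition.** An ultrafilter $\mathcal U$ is *thin* if for every $\varepsilon>0$ there are $J\in\mathbb N$ and $A\in\mathcal U$ with the following property. Whenever $P_0,\dots,P_k\in A$ satisfy
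$$|P_j|\le |P_0|/J\quad(1\le j\le k),\qquad \sum_{j=1}^k d(x_{P_{j-1}},x_{P_j})\le |P_0|/\varepsilon,$$
the set $\{x_{P_1},\dots,x_{P_k}\}$ can be covered by at most $J$ sets whose diameters sum to at most $\varepsilon|P_0|$.

Informally, the much shorter pairs do not fill out a piece of a rectifiable curve.

**Theorem A.** *Let $M$ be any metric space and let $\mathcal U$ be thin. Write $\phi=\phi_{\mathcal U}$, $\Gamma=\Gamma(\mathcal U)$ and $N=N(\mathcal U)$. Then $\|\phi\|=N$. If $N>0$, then $\psi=\phi/N$ has the following properties.*

1. *$\psi$ is extreme in $K$ if and only if it is denting, if and only if every $(a,b)\in\Gamma$ with $a+b=N$ has $ab=0$.*
2. *$\psi$ is strongly exposed if and only if there is $c>0$ such that $a+b-N\ge c\min(a,b)$ on $\Gamma$.*

In particular, for thin $\mathcal U$ the functional $\phi_{\mathcal U}$ is extreme exactly when $\Gamma\cap\{a+b\le1\}=\{(1,0),(0,1)\}$. By compactness, this is the following form of the Aliaga–Guirao condition.

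> **(AG)** For every $\varepsilon>0$ there are $\eta>0$ and $A\in\mathcal U$ such that, for all comparable $P,Q\in A$ and all $z\in M$,
> $$\max\{d(x_P,z),d(z,y_Q)\}\le(1-\varepsilon)|P|\ \Longrightarrow\ d(x_P,z)+d(z,y_Q)\ge(1+\eta)|P|.$$

The characterisations of molecules in [4], [8] and [9] are the case of a *principal* ultrafilter in Theorem A.

For $k\in\mathbb N$, put
$$\lambda_k(M)=\sup\frac{d(z_0,z_k)}{k\max_i d(z_{i-1},z_i)}\le1,$$
where the supremum is over non-constant chains $z_0,\dots,z_k$. Call $M$ *line-free* if $\lambda_k(M)<1$ for some $k$.

A *Hölder space* is one with $d=d_0^\theta$, where $d_0$ is a metric and $0<\theta<1$. Its bi-Lipschitz images have $\lambda_k=O(k^{\theta-1})$, so they are line-free. Ultrametric spaces and bounded uniformly discrete spaces are also line-free. Conversely, a theorem of Laakso (see Tyson–Wu [15]) says that every line-free space is bi-Lipschitz equivalent to a Hölder space. We do not use this converse.

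**Theorem B.**

1. *If $M$ is line-free, every ultrafilter is thin. Hence*
$$\operatorname{ext}K=\{\phi_{\mathcal U}:\mathcal U\text{ satisfies (AG)}\},$$
*and every extreme point of $K$ is denting.*
2. *If $M$ is a Hölder space, the extreme points of $K$ are exactly the norm-one weak\* limits of molecules. All of them are strongly exposed.*
3. *If $M$ is a doubling Hölder space, such as a subset of $(\mathbb R^n,|x-y|^\theta)$, then $\operatorname{ext}K$ is the entire weak\* closure of the molecules.*

Products below carry the maximum metric.

**Theorem C.** *If $M$ is not line-free, there are a countable ultrametric space $U$ and an ultrafilter $\mathcal U$ on the pairs of $M\times U$ such that (AG) holds and $\|\phi_{\mathcal U}\|=1$, but $\phi_{\mathcal U}$ is not extreme.*

For ultrametric $U$ we have $\lambda_k(M\times U)\le\max\{\lambda_k(M),1/k\}$. Thus the line-free spaces form the largest class, closed under products with ultrametric spaces, in which (AG) characterises extremality.

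For ultrafilters that are not thin we do not obtain a three-point criterion. Theorem D in Section 7 is a metric characterisation valid for every $M$ and every $\mathcal U$, but it involves arbitrarily large configurations.

The main new tool is Lemma 2, which glues Lipschitz functions prescribed independently at infinitely many scales, with almost no loss in the Lipschitz constant.

## 2. Thin ultrafilters

The *blow-up* $M_{\mathcal U}$ consists of the families $(z_P)_{P\in\widetilde M}$ in $M$ with $\lim_{\mathcal U}d(z_P,x_P)/|P|<\infty$. Its distance is $\lim_{\mathcal U}d(z_P,z'_P)/|P|$, and families at distance zero are identified. A metric space is *purely 1-unrectifiable* if every Lipschitz image in it of a compact subset of $\mathbb R$ is $\mathcal H^1$-null.

**Proposition 1.** *The ultrafilter $\mathcal U$ is thin in each of the following cases:*

* *(a) $0<\lim_{\mathcal U}|P|<\infty$;*
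* *(b) $M_{\mathcal U}$ is purely 1-unrectifiable;*
* *(c) $M$ is line-free.*

*Proof.* (a) Take $J=2$ and a set $A\in\mathcal U$ in which all ratios of lengths are less than $2$. The condition is then vacuous.

(b) By (a), we may assume that $\bigl|\log|P|\bigr|\to\infty$ along $\mathcal U$. Fix $\varepsilon>0$. Call a set *$P$-short* if it is the set of vertices of a finite chain that starts at $x_P$ and has length at most $|P|/\varepsilon$. Let $A_J$ consist of those $P$ for which every $P$-short set is covered by at most $J$ sets of total diameter at most $\varepsilon|P|$. It suffices to show that some $A_J$ belongs to $\mathcal U$.

Suppose not. Let $J(P)$ be the largest integer $J\in[0,|\log|P||]$ with $P\notin A_J$; note that $A_0=\varnothing$. Then $J(P)\to\infty$ along $\mathcal U$. Choose a $P$-short set $Z_P$ witnessing $P\notin A_{J(P)}$. Parametrising its chain by length gives a finite set $T_P\subset[0,1/\varepsilon]$ and a $|P|$-Lipschitz surjection $\gamma_P:T_P\to Z_P$.

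Let $T=\lim_{\mathcal U}T_P$ in the Hausdorff metric. The formula
$$\gamma\bigl(\lim_{\mathcal U}t_P\bigr)=(\gamma_P(t_P))_P,\qquad t_P\in T_P,$$
defines a 1-Lipschitz map $\gamma:T\to M_{\mathcal U}$. Its image is compact and $\mathcal H^1$-null, so it is covered by finitely many sets $O_1,\dots,O_J$ of total diameter less than $\varepsilon$.

Let $\pi(t)$ be a nearest point to $t$ in $T$, and put
$$Z_{P,j}=\{\gamma_P(t):t\in T_P,\ \gamma(\pi(t))\in O_j\}.$$
These $J$ sets cover $Z_P$. A family of points chosen from the sets $Z_{P,j}$ represents a point of $\overline{O_j}$. Hence $\lim_{\mathcal U}\operatorname{diam}Z_{P,j}/|P|\le\operatorname{diam}O_j$. For $\mathcal U$-almost all $P$, we have therefore covered $Z_P$ by $J\le J(P)$ sets of total diameter at most $\varepsilon|P|$. This is a contradiction.

(c) We use the following consequence of Kirchheim's theorem [11, Lemma 4 and Theorem 7]. If a metric space $Y$ is not purely 1-unrectifiable, then for every $L>1$ there are a set $S\subset\mathbb R$ of positive measure and a map $h:S\to Y$ with
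$$L^{-1}|s-t|\le d(h(s),h(t))\le L|s-t|.$$
By Lebesgue's density theorem, $S$ contains arithmetic progressions of every length. Hence $\lambda_k(Y)=1$ for all $k$. Since $\lambda_k(M_{\mathcal U})\le\lambda_k(M)$, every blow-up of a line-free space is purely 1-unrectifiable, and (b) applies. ∎

## 3. Gluing across scales

Put $r_n=2^n$ for $n\in\mathbb Z$. The *level* of $P$ is the integer $n=n(P)$ with $r_n/2<|P|\le r_n$. Balls are closed.

Call $\rho:M\times M\to[0,\infty)$ a *cost* if it satisfies the triangle inequality and $d/2\le\rho\le d$. A cost need not be symmetric.

**Lemma 2.** *Let $\mathcal U$ be thin and let $\rho$ be a cost. For each $n\in\mathbb Z$, let $g_n:M\to[0,r_n]$ satisfy $g_n(u)-g_n(v)\le\rho(u,v)$ for all $u,v$. Then for every $\eta\in(0,1)$ there are $g\in X$ and $A\in\mathcal U$ such that*

* *(i) $g(u)-g(v)\le\rho(u,v)+\eta d(u,v)$ for all $u,v\in M$;*
* *(ii) $|g(u)-g(v)-g_n(u)+g_n(v)|\le6\eta|P|$ whenever $P\in A$ has level $n$ and $u,v\in B(x_P,r_n)$.*

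We obtain $g$ as a shortest-path potential, as in Rockafellar's construction for cyclically monotone sets [13]. The principle that unrectifiability leaves room to modify Lipschitz functions locally also underlies [3].

*Proof.* **Constants.** Put $R=2+1/\eta$. Apply thinness with $\varepsilon=1/(6R)$ to obtain $J$ and $A$. Choose $q\in\mathbb N$ with
$$2^{1-q}(24JR/\eta+2)\le\eta/4.$$
Shrink $A$ within $\mathcal U$ so that all its levels lie in one residue class modulo $q$. Only levels in this class occur below.

**A weighted graph.** Form a directed multigraph on $M$ with two kinds of edges.

* For all $u,v\in M$, there is an *ordinary* edge $u\to v$ of weight $\rho(u,v)+\eta d(u,v)$.
* For each $P\in A$ of level $n$ and all $u,v\in B(x_P,r_n)$, there is a *special* edge $u\to v$ of level $n$, attached to $P$. Its weight is $g_n(u)-g_n(v)+\eta r_n+\eta d(u,v)$.

Paths are finite, may be empty and may repeat vertices. For a path $\gamma$ from $u$ to $v$, let $w(\gamma)$ be its weight and put
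$$E(\gamma)=w(\gamma)-\eta d(u,v).$$
By the triangle inequality, $E(\gamma_1\gamma_2)\ge E(\gamma_1)+E(\gamma_2)$.

We claim that every path $\gamma$ from $u$ to $v$ whose special edges have level at most $n$ satisfies
$$E(\gamma)\ge-2r_n.\tag{2}$$
If moreover its first edge is special of level $n$, we claim that
$$E(\gamma)\ge g_n(u)-g_n(v).\tag{3}$$

A path uses finitely many levels. We may therefore discard all special edges below an arbitrary fixed level and argue by induction on $n$. The induction starts because paths of ordinary edges have $E\ge0$.

**The inductive step.** Put
$$r=r_n,\qquad t=2r_{n-q},\qquad s=\frac{\eta r}{24J}.$$
The choice of $q$ gives
$$t\le s,\qquad Jt\le\eta r/4,\qquad (Rr/s+2)\,t\le\eta r/4.\tag{4}$$
Call a path *low* if all its special edges have level less than $n$. By induction, low paths have $E\ge-t$.

Let $P_0\in A$ have level $n$, and let $\gamma$ be a low path from $u\in B(x_{P_0},r)$ to any point $v$. We show that
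$$E(\gamma)\ge\min\{\rho(u,v),r\}-\eta r.\tag{5}$$

Select the first special edge of $\gamma$, if there is one. Moving along $\gamma$, select each special edge whose initial vertex is at distance at least $s$ from the initial vertex of the previously selected edge. Let $p_1,\dots,p_k$ be the initial vertices of the selected edges, and let $P_1,\dots,P_k$ be the pairs to which they are attached. Put $p_0=u$ and
$$\ell(\gamma)=\sum_{j=1}^k d(p_{j-1},p_j).$$
Then $(k-1)s\le\ell(\gamma)$.

*Case 1: $\ell(\gamma)\le Rr$.* For $j\ge1$ we have $d(p_j,x_{P_j})\le t/2$ and $|P_j|\le t/2\le|P_0|/J$. Also $kt\le ks\le(R+1)r$, so
$$\sum_{j=1}^k d(x_{P_{j-1}},x_{P_j})\le r+Rr+kt\le3Rr\le|P_0|/\varepsilon.$$
By thinness, $x_{P_1},\dots,x_{P_k}$ are covered by at most $J$ sets of total diameter at most $\eta r/6$. Let $S_i$ be the closed $3s$-neighbourhoods of these sets. Then
$$\sum_i\operatorname{diam}S_i\le\eta r/6+6Js\le\eta r/2.$$
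Each special edge of $\gamma$ has length at most $t$ and starts within $s$ of some $p_j$ with $j\ge1$. Both its ends therefore lie in a single $S_i$. Label the edge with one such $i$.

Take the first special edge, and form a *block* running from it through the last special edge with the same label. Repeat on the remainder of the path. This produces at most $J$ blocks with distinct labels, and every edge outside the blocks is ordinary.

A block with label $i$, running from $u'$ to $v'$, has
$$E\ge-t\ge\rho(u',v')-\operatorname{diam}S_i-t.$$
An ordinary edge $u'\to v'$ has $E=\rho(u',v')$. Summing and using (4), we obtain
$$E(\gamma)\ge\rho(u,v)-3\eta r/4.\tag{6}$$

*Case 2: $\ell(\gamma)>Rr$.* Let $h$ be the least index with $\sum_{j\le h}d(p_{j-1},p_j)>Rr$. Let $\gamma'$ be the part of $\gamma$ preceding the $h$-th selected edge. Then $\ell(\gamma')\le Rr$ and $h\le Rr/s+2$.

If $d(u,p_h)\ge2r$, then (6) applied to $\gamma'$ gives $E(\gamma')\ge r-3\eta r/4$. Otherwise, cut $\gamma'$ at $p_1,\dots,p_{h-1}$. The $j$-th piece has weight at least $\eta d(p_{j-1},p_j)-t$, so
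$$E(\gamma')\ge\eta Rr-ht-2\eta r\ge r-\eta r/4.$$
The rest of $\gamma$ has $E\ge-t\ge-\eta r/4$. In either event $E(\gamma)\ge r-\eta r$. This proves (5).

The right side of (5) is at least $g_n(u)-g_n(v)-\eta r$. A special edge $u'\to u$ of level $n$ has $E=g_n(u')-g_n(u)+\eta r$. Thus such an edge, followed by a low path ending at $v$, has $E\ge g_n(u')-g_n(v)$. Telescoping gives (3).

Finally, a path as in (2) is either low, or is a low path followed by a path as in (3). Hence it has $E\ge-t-r\ge-2r$. The induction is complete.

**The potential.** A closed path containing special edges can be rotated to begin with one of maximal level. By (3), its weight is nonnegative. The same is clearly true of closed paths of ordinary edges. Therefore
$$g(u)=\inf\{w(\gamma):\gamma\text{ is a path from }u\text{ to }0\}$$
is finite, and $g(0)=0$. Moreover, $g(u)-g(v)$ is at most the weight of any edge $u\to v$.

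Ordinary edges give (i). Special edges, taken in both directions, give (ii), because $\eta r_n+\eta d(u,v)\le3\eta r_n\le6\eta|P|$. ∎

**Lemma 3.** *Let $\mathcal U$ be thin, $\rho$ a cost, $A_0\in\mathcal U$ and $t\le1$. Suppose that $\rho(x_P,y_Q)\ge t|P|$ for all comparable $P,Q\in A_0$. Then for each $\eta\in(0,1)$ there is $g\in X$ satisfying (i) of Lemma 2 and $\phi_{\mathcal U}(g)\ge t-6\eta$.*

*Proof.* With the convention $\inf\varnothing=\infty$, apply Lemma 2 to
$$g_n(u)=\min\bigl\{r_n,\ \inf\{\rho(u,y_Q):Q\in A_0,\ n(Q)=n\}\bigr\}.$$
Pairs of the same level are comparable. Thus each $P\in A_0$ of level $n$ has $g_n(y_P)=0$ and $g_n(x_P)\ge t|P|$. Now use (ii). ∎

## 4. Proof of Theorem A

We keep the notation of the theorem.

**Lemma 4.** *Given $f\in X$ and $C,\eta>0$, there is $A\in\mathcal U$ with the following property. Any comparable $P,Q\in A$ have the same level and satisfy $|Q|\ge(1-\eta)|P|$. If also $d(x_P,y_Q)\le C|P|$, then*
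$$\bigl|f(x_P)-f(y_Q)-\phi(f)|P|\bigr|\le\eta|P|.$$

*Proof.* We may assume $\|f\|\le1$. Restrict to levels of one parity, so that comparable pairs have equal levels. The quotient $|P|/r_{n(P)}$ converges along $\mathcal U$ in $[1/2,1]$, which gives the assertion about lengths.

The class of $f(y_P)/r_{n(P)}$ converges along $\mathcal U$ in the circle $\mathbb R/2(C+1)\mathbb Z$. Shrink $A$ so that these classes are within $\eta/4$ of one another and $|m_P(f)-\phi(f)|\le\eta/2$ on $A$.

Suppose that $P,Q\in A$ have level $n$ and $d(x_P,y_Q)\le C|P|$. Then $|f(y_P)-f(y_Q)|/r_n\le C+1$, so this number equals the distance between the two classes. Hence $|f(y_P)-f(y_Q)|\le\eta r_n/4\le\eta|P|/2$, and the estimate follows. ∎

**Lemma 5.** *For each $(a,b)\in\Gamma$ there are $\alpha,\beta\in X^*$ with $\phi=\alpha+\beta$, $\|\alpha\|\le a$, $\|\beta\|\le b$ and*
$$\operatorname{dist}(\alpha,\mathbb R\phi)=\operatorname{dist}(\beta,\mathbb R\phi)\ge N-\max(a,b).$$

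*Proof.* By the definition of $\Gamma$, there is a net $(P_i,Q_i,z_i)$ such that $P_i,Q_i$ are comparable, both eventually belong to each member of $\mathcal U$, and
$$d(x_{P_i},z_i)/|P_i|\to a,\qquad d(z_i,y_{Q_i})/|P_i|\to b.$$
After passing to a subnet, the weak\* limits
$$\alpha=\lim_i\frac{\delta_{x_{P_i}}-\delta_{z_i}}{|P_i|},\qquad \beta=\lim_i\frac{\delta_{z_i}-\delta_{y_{Q_i}}}{|P_i|}$$
exist. They satisfy the norm bounds, and $\alpha+\beta=\phi$ by Lemma 4. In particular, the two distances are equal.

For the lower bound we may assume $\max(a,b)<N$. Fix $t$ strictly between these two numbers. By (1) and Lemma 4, there is $A_0\in\mathcal U$ such that $d(x_{P'},y_{Q})\ge t|P|$ whenever $P,P',Q\in A_0$ have the same level.

Let $S_n$ be the set of all endpoints of pairs of level $n$ in $A_0$, and put $g_n=\min\{r_n,d(\cdot,S_n)\}$. Eventually $P_i,Q_i\in A_0$ have the same level. For any $P'\in A_0$ of that level,
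$$d(z_i,x_{P'})\ge t|P_i|-d(z_i,y_{Q_i}),\qquad d(z_i,y_{P'})\ge t|P_i|-d(x_{P_i},z_i).$$
Thus $\liminf_i g_{n(P_i)}(z_i)/|P_i|\ge t-\max(a,b)$. Since $a<1$, eventually $z_i\in B(x_{P_i},r_{n(P_i)})$.

Each $g_n$ vanishes on $S_n$. Lemma 2 with $\rho=d$ therefore gives $g\in X$ with
$$\|g\|\le1+\eta,\qquad|\phi(g)|\le6\eta,\qquad-\alpha(g)\ge t-\max(a,b)-6\eta.$$
For every real $\lambda$, it follows that
$$(1+\eta)\|\alpha-\lambda\phi\|\ge t-\max(a,b)-6\eta(1+|\lambda|).$$
Let $\eta\to0$ and $t\to N$. ∎

### The norm

Lemma 5 gives $\|\phi\|\le N$. Formula (1) and Lemma 3 with $\rho=d$ give $\|\phi\|\ge N$. From now on, assume $N>0$.

### Necessity of the conditions

Suppose that $(a,b)\in\Gamma$ has $a+b=N$ and $a,b>0$. Lemma 5 gives the convex decomposition
$$\psi=\frac aN\cdot\frac\alpha a+\frac bN\cdot\frac\beta b$$
in $K$, with $\alpha\notin\mathbb R\phi$. So $\psi$ is not extreme.

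Next suppose that the condition in part 2 fails. Let $G\in X^{**}$ satisfy $\|G\|=G(\psi)=1$. For each $c\in(0,1)$, choose $(a,b)\in\Gamma$ with
$$e:=a+b-N<c\min(a,b).$$
Say $a\le b$; the other case is symmetric. Take $\alpha,\beta$ from Lemma 5. The nonnegative numbers $a-G(\alpha)$ and $b-G(\beta)$ have sum $e$, so $G(\alpha/a)\ge1-c$. On the other hand,
$$\|\alpha/a-\psi\|\ge(N-b)/a=1-e/a\ge1-c.$$
Letting $c\to0$ shows that $G$ does not strongly expose $\psi$.

### Sufficiency of the conditions

For $0<\tau\le1/10$, put
$$\kappa=\kappa(\tau)=\max\left\{8\tau\min(a,b)-\tfrac12(a+b-N):\ (a,b)\in\Gamma,\ a+b\le2\right\}\ge0.$$

**Lemma 6.** *There is $G\in X^{**}$ such that $G(\psi)\ge1-\kappa/N$ and*
$$G(\chi)+\tau\|\chi-\psi\|\le1\qquad\text{for all }\chi\in K.$$

*Proof.* Fix $f_1,\dots,f_k\in B_X$ and $0<\eta<N$. Let $F=(f_1,\dots,f_k):M\to\ell_\infty^k$ and $\mathbf v=(\psi(f_1),\dots,\psi(f_k))$. Define
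$$D(u,v)=F(u)-F(v)-d(u,v)\mathbf v,\qquad c(u,v)=d(u,v)-\tau\|D(u,v)\|.$$
Since $\|D\|\le2d$, we have $d/2\le c\le d$. Let $\rho(u,v)$ be the infimum of $\sum_i c(z_{i-1},z_i)$ over finite chains from $u$ to $v$. Then $\rho$ is a cost and $\rho\le c$.

By Lemma 4 and compactness, we can choose $A_0\in\mathcal U$ with two properties. First, comparable $P,Q\in A_0$ with $d(x_P,y_Q)\le2|P|$ satisfy
$$\bigl\|F(x_P)-F(y_Q)-N|P|\mathbf v\bigr\|\le\eta|P|.\tag{7}$$
Second, every $(a,b)\in\Gamma(A_0)$ with $a+b\le2$ satisfies
$$a+b\ge N-\eta,\qquad 8\tau\min(a,b)\le\tfrac12(a+b-N)+\kappa+\eta.\tag{8}$$

We claim that all comparable $P,Q\in A_0$ satisfy
$$\rho(x_P,y_Q)\ge(N-\kappa-3\eta)|P|.\tag{9}$$
Dividing $d$ and $F$ by $|P|$, we may assume $|P|=1$. Consider a chain $x_P=z_0,\dots,z_m=y_Q$ of length $L$. If $L>2$, its $c$-sum is at least $1$, which suffices. So assume $L\le2$.

Put $a_i=d(x_P,z_i)$ and $b_i=d(z_i,y_Q)$. Since $a_i+b_i\le L$, (8) applies to every $(a_i,b_i)$. In particular, $d(x_P,y_Q)\ge N-\eta>0$ and
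$$e:=L-N+\eta\ge0.$$
Let $j\ge1$ be the first index with $a_j\ge b_j$, and put $\omega=\max(a_{j-1},b_j)$. By (8),
$$8\tau\omega\le e/2+\kappa+\eta.$$
The $j$-th step has length at least $N-\eta-2\omega$. The other steps therefore have total length at most $e+2\omega$.

Write $D_i=D(z_{i-1},z_i)$. By (7),
$$\Bigl\|\sum_iD_i\Bigr\|\le\eta+|L-N|\le e+2\eta.$$
Hence
$$\sum_i\|D_i\|\le\Bigl\|\sum_iD_i\Bigr\|+2\sum_{i\ne j}\|D_i\|\le5e+8\omega+2\eta.$$
Since $\tau\le1/10$, the $c$-sum of the chain is at least
$$(N-\eta+e)-e/2-(e/2+\kappa+\eta)-\eta=N-\kappa-3\eta.$$
This proves (9).

Lemma 3 now gives $g\in X$ with $\phi(g)\ge N-\kappa-9\eta$ and $g(u)-g(v)\le c(u,v)+\eta d(u,v)$. Thus $\|g\|\le2$, and every molecule $\chi$ satisfies
$$\chi(g)+\tau\max_{l\le k}|(\chi-\psi)(f_l)|\le1+\eta.$$
The left side is convex and weak\* continuous in $\chi$, so the inequality holds on all of $K$.

The functions $g$ form a bounded net, indexed by increasing finite subsets of $B_X$ and by $\eta\to0$. Any weak\* cluster point $G\in X^{**}$ has the required properties. ∎

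Assume the condition in part 1. A point $(a,b)$ at which $\kappa(\tau)$ is attained satisfies
$$a+b-N\le16\tau,\qquad\kappa(\tau)/\tau\le8\min(a,b).$$
As $\tau\to0$, every cluster point of these points lies in $\Gamma\cap\{a+b=N\}$, and hence has $\min(a,b)=0$. Therefore $\kappa(\tau)/\tau\to0$.

By Lemma 6, the slice
$$\{\chi\in K:G(\chi)>1-\kappa/N-\tau^2\}$$
contains $\psi$ and lies within distance $\kappa/(N\tau)+\tau$ of it. Thus $\psi$ is denting, and in particular extreme.

Under the condition in part 2, $\kappa(\tau)=0$ for $\tau\le\min\{c/16,1/10\}$. Lemma 6 then gives $G(\psi)=1$ and $\|\chi-\psi\|\le(1-G(\chi))/\tau$ on $K$. So $G$ strongly exposes $\psi$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B and a further consequence

**Part 1** follows from Milman's theorem, Proposition 1(c) and Theorem A.

**Part 2.** Let $d=d_0^\theta$ and $(a,b)\in\Gamma(\mathcal U)$. By (1) and the triangle inequality for $d_0$,
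$$N(\mathcal U)\le(a^{1/\theta}+b^{1/\theta})^\theta\le\max(a,b)+(2^\theta-1)\min(a,b).$$
The second inequality is convexity in the smaller variable. Thus the condition in Theorem A(2) holds with $c=2-2^\theta$. Every nonzero $\phi_{\mathcal U}$ is therefore a positive multiple of a strongly exposed point. Together with Milman's theorem, this proves part 2.

**Part 3.** It remains to show that $N(\mathcal U)=1$ for every $\mathcal U$ when $M$ is doubling. Fix $\varepsilon\in(0,1)$. For each $n$, take a maximal $\varepsilon r_n$-separated set. By doubling, it can be coloured with a finite number of colours, independent of $n$, so that distinct points of the same colour are more than $4r_n$ apart.

Give a pair $P$ of level $n$ the colour of a point of this set within $\varepsilon r_n$ of $y_P$. Choose $A\in\mathcal U$ on which the colour and the parity of the level are constant. Comparable $P,Q\in A$ then have the same level $n$, and either $d(y_P,y_Q)\le2\varepsilon r_n$ or $d(y_P,y_Q)\ge2r_n$. In both cases $d(x_P,y_Q)\ge(1-4\varepsilon)|P|$. Now apply (1). ∎

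The case of positive finite scale has a simple form in the metric bidual of [6]. This is the weak\* closure $\widehat M$ of $\{\delta_x:x\in M\}$ in $X^*$, with the norm metric.

**Corollary 7.** *Let $M$ be any metric space, and let $\xi,\xi'\in\widehat M$ be distinct. Then $(\xi-\xi')/\|\xi-\xi'\|$ is extreme in $K$ if and only if it is denting, if and only if no $\zeta\in\widehat M\setminus\{\xi,\xi'\}$ satisfies*
$$\|\xi-\zeta\|+\|\zeta-\xi'\|=\|\xi-\xi'\|.$$

*Proof.* Choose $\mathcal U$ along which $\delta_{x_P}\to\xi$ and $\delta_{y_P}\to\xi'$ weak\*. Testing on $d(\cdot,0)$ shows that the endpoints stay bounded, so $\ell=\lim_{\mathcal U}|P|$ is finite. As $\ell\phi_{\mathcal U}=\xi-\xi'$, we have $\ell>0$. Hence $\mathcal U$ is thin.

If the normalised difference is not denting, Theorem A gives $(a,b)\in\Gamma(\mathcal U)$ with $a,b>0$ and $(a+b)\ell=\|\xi-\xi'\|$. Take a net as in Lemma 5, and let $\zeta$ be a weak\* cluster point of $(\delta_{z_i})$. Then $\|\xi-\zeta\|\le a\ell$ and $\|\zeta-\xi'\|\le b\ell$. Both must be equalities, so $\zeta$ is a point as in the statement.

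Conversely, suppose that such a $\zeta$ exists and that the normalised difference is extreme. Then $\zeta=(1-t)\xi+t\xi'$ for some $0<t<1$. Every $\chi\in\widehat M$ satisfies $\chi(h\circ f)=h(\chi(f))$ for $f\in X$ and $h\in\mathrm{Lip}_0(\mathbb R)$. Taking $f$ with $\xi(f)\ne\xi'(f)$ and $h(s)=|s-\zeta(f)|-|\zeta(f)|$ gives a contradiction. ∎

## 6. Proof of Theorem C

Since $M$ is not line-free, for each $j\ge1$ there is a chain $z^j_0,\dots,z^j_{2^j}$ with largest step $s_j>0$ and
$$d(z^j_0,z^j_{2^j})\ge2^{j-1}s_j.$$
A weakly convergent sequence of molecules converges in norm (Albiac–Kalton [2]; see [1, Theorem C]). In particular, the molecules of the endpoints of these chains are not weakly null. So there are $h\in B_X$ and $c>0$ such that, for infinitely many $j$,
$$h(z^j_{2^j})-h(z^j_0)\ge2c\,2^js_j.\tag{10}$$
Let $U=\{0\}\cup\{2^is_j:0\le i<j\}$, with the ultrametric $d_U(s,t)=\max(s,t)$ for $s\ne t$.

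We use the standard dyadic argument from quantitative differentiation. Given Lipschitz functions $f_1,\dots,f_k$ on $M$, view $F=(h,f_1,\dots,f_k)$ as an $L$-Lipschitz map into Euclidean space. Fix $j$ satisfying (10). For a dyadic interval $I=[l,l']\subset[0,2^j]$ with integer endpoints, put
$$v_I=\frac{F(z^j_{l'})-F(z^j_l)}{s_j|I|}.$$
Then $|v_I|\le L$. If $|I|\ge2$ and $I^\pm$ are its halves, put $\Delta_I=(v_{I^+}-v_{I^-})/2$. Since $v_I$ is the mean of $v_{I^+}$ and $v_{I^-}$,
$$|\Delta_I|^2=\tfrac12\bigl(|v_{I^+}|^2+|v_{I^-}|^2\bigr)-|v_I|^2.$$
By telescoping, the mean of $|\Delta_I|^2$ is at most $L^2/j$ in one of the $j$ generations.

In that generation, the first coordinates of the $v_I$ are at most $1$ and have mean at least $2c$. So a proportion at least $c$ of them are at least $c$. One of the corresponding intervals $I$ has $|\Delta_I|^2\le L^2/(cj)$.

Let $p^-,p,p^+$ be the chain points at the left end, the midpoint and the right end of this $I$. Put $r=s_j|I|/2\in U$. Then
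$$d(p,p^\pm)\le r,\qquad h(p^+)-h(p^-)\ge2cr,\tag{11}$$
and
$$|F(p^+)+F(p^-)-2F(p)|\le 2Lr/\sqrt{cj}.$$
Letting the finite family and $j$ grow, we obtain a net $(p^-,p,p^+,r)$ satisfying (11) and
$$\frac{f(p^+)+f(p^-)-2f(p)}{r}\to0\quad\text{for every Lipschitz }f:M\to\mathbb R.\tag{12}$$

In $M\times U$, consider the pairs
$$P=\bigl((p,r),(p,0)\bigr),\qquad P^\pm=\bigl((p,r),(p^\pm,0)\bigr).$$
All three have length $r$. Take an ultrafilter on the index set that contains its tails. Let $\mathcal U$ be its image under $P$, and let $\phi^\pm$ be the corresponding limits of $m_{P^\pm}$.

By (12), $\phi_{\mathcal U}=(\phi^++\phi^-)/2$. By (11), $\phi^+$ and $\phi^-$ differ on the function $(x,t)\mapsto h(x)$. So $\phi_{\mathcal U}$ is not extreme. The 1-Lipschitz function $(x,t)\mapsto t$ shows that it has norm one.

Finally, let $P,Q$ be any two pairs of the form $((p,r),(p,0))$. For every $z\in M\times U$, the ultrametric inequality in the second coordinate gives
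$$\max\{d(x_P,z),d(z,y_Q)\}\ge|P|.$$
Hence (AG) holds. ∎

For $M=\{i4^{-j}:j\ge1,\ 0\le i\le2^j\}\subset\mathbb R$ and the obvious chains, $M\times U$ is countable and compact. Thus pure 1-unrectifiability of the space itself cannot replace thinness in Theorem A.

Nor is (AG) necessary in general. In a geodesic space, midpoints show that no ultrafilter satisfies (AG), although $K$ has extreme points.

## 7. Arbitrary ultrafilters

For $A\subset\widetilde M$ and $\eta>0$, an *$(A,\eta)$-rerouting* consists of a nonempty finite list $(P_i)$ in $A$ and a finite list $(Q_j)$ in $\widetilde M$, with repetitions allowed, such that:

* the directed edges $Q_j$, together with the reversed edges $P_i$, form a union of closed polygons, meaning that in-degree equals out-degree at every point;
* $\sum_j|Q_j|\le(1+\eta)\sum_i|P_i|$.

The *share* of a set $S\subset\widetilde M$ in the rerouting is $\sum_{Q_j\in S}|Q_j|\big/\sum_i|P_i|$. Define
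$$\sigma_{\mathcal U}(S)=\inf_{A\in\mathcal U,\ \eta>0}\ \sup\{\text{share of }S\text{ in an }(A,\eta)\text{-rerouting}\}\in[0,1].$$

**Theorem D.** *For every metric space and every ultrafilter $\mathcal U$, the functional $\phi_{\mathcal U}$ is extreme in $K$ if and only if $\sigma_{\mathcal U}(S)\in\{0,1\}$ for every $S\subset\widetilde M$.*

Unlike Theorem A, this follows from duality alone.

*Proof.* Write $\phi=\phi_{\mathcal U}$. Clearly $\sigma_{\mathcal U}(\varnothing)=0$. For nonempty $S$, let $C_S=\operatorname{conv}\{m_Q:Q\in S\}$, and let $K_S$ be its weak\* closure. We first show that, for $0<t\le1$,
$$\sigma_{\mathcal U}(S)\ge t\iff\phi\in tK_S+(1-t)K.\tag{13}$$

Every rerouting satisfies $\sum_i|P_i|m_{P_i}=\sum_j|Q_j|m_{Q_j}$. An $(A,\eta)$-rerouting with share $s$ therefore gives a point of
$$C_A\cap\bigl(sK_S+(1+\eta-s)K\bigr).$$
As $A$ decreases in $\mathcal U$, points of $C_A$ converge weak\* to $\phi$. If $\sigma_{\mathcal U}(S)\ge t$, compactness gives $\phi\in t'K_S+(1-t')K$ for some $t'\in[t,1]$. This set is contained in $tK_S+(1-t)K$.

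Conversely, assume the right side of (13), and fix $A\in\mathcal U$ and $\eta>0$. Then $0$ lies in the weak closure of the convex set
$$C_A-tC_S-(1-t)B_{\mathcal F(M)}\subset\mathcal F(M).$$
By Mazur's theorem, there are $\mu\in C_A$ and $\nu\in C_S$ with $\|\mu-t\nu\|<1-t+\eta$. Being finitely supported, $\mu-t\nu$ is a finite nonnegative combination of molecules with coefficient sum less than $1-t+\eta$.

This gives a rerouting with positive real multiplicities, strict inequality in the length condition, and share at least $t$. The degree conditions form a homogeneous linear system with integer coefficients. Approximate the multiplicities by a positive rational solution and clear denominators. The supremum of the shares is then at least $t$, which proves (13).

Suppose that $\phi$ is extreme and $\sigma_{\mathcal U}(S)>0$. By (13), $\phi\in K_S$, and hence $\sigma_{\mathcal U}(S)=1$.

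Suppose that $\phi$ is not extreme. Write $\phi=(\chi+\chi')/2$ with distinct $\chi,\chi'\in K$. Choose $f\in X$ and $s\in\mathbb R$ with $\chi(f)>s>\phi(f)$, and put $S=\{Q:m_Q(f)\ge s\}$. Both $S$ and its complement $S^c$ are nonempty, and $K=\operatorname{conv}(K_S\cup K_{S^c})$. Since $\chi\notin K_{S^c}$, (13) gives $\sigma_{\mathcal U}(S)>0$. Since $\phi\notin K_S$, it gives $\sigma_{\mathcal U}(S)<1$. ∎
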